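\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Depinning beyond a degenerate singular cycle: a two-thirds law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The snaking region of a pattern-forming equation ends at a tangent heteroclinic cycle between an equilibrium and a periodic solution. At distance $\delta$ beyond this tangency, fronts are expected to move with speed of order $\delta^{1/2}$. We prove that on the line the exponent is $2/3$. For a class of gradient systems containing the Swift--Hohenberg equation, we assume that the tangent front is spectrally stable and that its unstable branch ends, in a nondegenerate way, at the same front shifted by one roll. We then construct moving fronts for all small $\delta>0$ and find the leading terms of their speed and wavelength. The delay is caused by phase diffusion in the pattern, and the constant involves $\zeta(3/2)$. All hypotheses are verified, without computer assistance, for an explicit polynomial Ginzburg--Landau equation.
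\end{abstract}

\maketitle

{\small\noindent\emph{MSC 2020:} 35B36, 35B32, 34C37, 37L10}

\section{Introduction}

\subsection{The object of study}
Consider a heteroclinic cycle between an equilibrium and a periodic solution, in which two invariant manifolds have a quadratic tangency. Such degenerate singular cycles were unfolded by Champneys \emph{et al.}\ \cite{Ch} and by Lohse and Rodrigues \cite{LR}. They occur, in reversible and Hamiltonian form, in the stationary problem of the Swift--Hohenberg equation
\[
u_t=-(1+\partial_x^2)^2u+f(u,\mu).
\]
There the equilibrium is the zero state, the periodic solution is a pattern of rolls, and a connection between them is a stationary front. Fronts persist on an interval of values of $\mu$, called the \emph{pinning} or \emph{snaking region}, whose ends are tangencies. Beyond a tangency the front starts to move, creating or removing one roll at a time. This is \emph{depinning}. We ask whether such moving fronts exist, how fast they travel, and which wavelength they select.

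\subsection{The results}
The tangency is a fold of stationary fronts. At distance $\delta$ from it, the amplitude $\varphi$ of the fold mode is usually described by $\dot\varphi=M\delta+b\varphi^2$. This gives a time of order $\delta^{-1/2}$ between two nucleations of a roll.

This description leaves out the phase of the rolls. Each nucleation displaces the nearby rolls, which then relax diffusively, with velocity of order $t^{-3/2}$. If nucleations occur with period $T$, the correct leading order equation is
\[
\dot\varphi=M\delta+b\varphi^2-B\sum_{k\ge0}(t+kT)^{-3/2}.
\]
At $t\approx\delta^{-1/2}$ the last term is much larger than $\delta$. The front therefore stays pinned until this term has dropped to $M\delta$, which means $M\delta\approx\zeta(3/2)BT^{-3/2}$.

Our main result, Theorem \ref{main}, proves this for the full partial differential equation. Under hypotheses (H1)--(H5) below, there is a moving front for every small $\delta>0$, with speed
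\[
(1+o(1))\,|p|\left(\frac{M\delta}{\zeta(3/2)B}\right)^{2/3},
\]
where $|p|$ is the length of one step. Its wavelength differs from that of the last stationary front by an amount of order $\delta^{2/3}$. We do not assume that $B$ is positive: Proposition \ref{relax} shows that $B\ge0$ whenever a nucleation ends at the shifted front. Thus the scenario behind the square-root law generically leads to the exponent $2/3$. Corollary \ref{ivp} finds the same time scale in the initial value problem.

Theorem \ref{example} verifies all hypotheses for an explicit polynomial equation, where the two-thirds law is therefore unconditional. For the Swift--Hohenberg equation they remain hypotheses.

\subsection{State of art}
Pinning was predicted by Pomeau \cite{Po}, and Woods and Champneys \cite{WC} related it to heteroclinic tangles. Beck \emph{et al.}\ \cite{Be} derived snaking from a loop of fronts, and van den Berg, Duchesne and Lessard \cite{BDL} obtained such loops with computer assistance. For the surrounding open problems see Knobloch \cite{Kn}.

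The square-root law was derived formally by Aranson \emph{et al.}\ \cite{Ar} and by Burke and Knobloch \cite{BK}. Lloyd \cite{Ll} computed the moving fronts and reported this scaling. Rigorous depinning laws are known in inhomogeneous media \cite{DY,ST}, where the medium is prescribed and has no phase to relax. Bistable pattern fronts have been constructed near onset \cite{DSSS}, but not at the edge of the pinning region. We know of no earlier existence proof at this edge, and of no earlier prediction of the exponent $2/3$.

The closest idea is due to Goh \emph{et al.}\ \cite{Go}. They study stripes grown at a \emph{prescribed} speed, and derive from a phase-diffusion model a wavenumber correction involving $\zeta(1/2)$. Daniels \emph{et al.}\ \cite{Da} analyse repeated snapping in that model by comparison principles. In our problem the speed is unknown and there is no comparison principle. We borrow the phase modulation of Johnson and Zumbrun \cite{JZ} and the exponential weights of Davies \cite{Dav}.

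\subsection{Framework of the paper}
Section \ref{setting} lists the hypotheses. Sections \ref{linear} and \ref{local} contain linear estimates and nonlinear coordinates near the front. Section \ref{center} treats the nucleation orbit at $\delta=0$. In Section \ref{global} we compute a return map and find a fixed point. Section \ref{sec-example} contains the example, and Section \ref{conclusion} some remaining questions.

\section{The setting}\label{setting}
We consider, for $x\in\RR$,
\begin{equation}\label{pde}
u_t=-Au+f(u,\mu),\qquad f=-\nabla_uW\ \text{ smooth},\qquad f(0,\mu)=0,
\end{equation}
in two cases:
\[
A=(1+\partial_x^2)^2,\quad u\in\RR,\quad \ell=2;\qquad\text{or}\qquad A=-(\partial_x-i)^2,\quad u\in\mathbb{C}\cong\RR^2,\quad \ell=1 .
\]
In both, the stationary equation is a Hamiltonian system in $\RR^4$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the real inner product and the norm of $L^2(\RR)$. All our solutions stay in a fixed bounded set of values, so we may assume that $f$ has bounded derivatives.

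Let $S$ be a linear isometry of finite order commuting with $A$ and $f$, for example $S=1$, or $S=-1$ for odd $f$. Let $p\ne0$ and $(\Sigma u)(x)=S^{-1}u(x+p)$. At the organizing center $\mu=\mu_*$ we assume:
\begin{enumerate}
\item[\textbf{(H1)}] The operator $-A+Df(0)$ has negative spectrum. There is a nonconstant stationary solution $P=\Sigma P$ which is diffusively stable: the Bloch spectrum of $L_P=-A+Df(P)$ is negative, except that one simple curve $\lambda=-Dk^2+O(k^4)$, $D>0$, touches $0$ at Bloch wavenumber $k=0$.
\item[\textbf{(H2)}] There is a stationary front $q$, converging exponentially to $0$ at $-\infty$ and to $P$ at $+\infty$, and $L=-A+Df(q)$ has no positive spectrum.
\item[\textbf{(H3)}] There is an exponentially decaying $\psi$ with $L\psi=0$, $\|\psi\|=1$ and
\[
b:=\tfrac12\ip{D^2f(q)[\psi,\psi]}{\psi}\ne0,\qquad M:=\ip{\partial_\mu f(q)}{\psi}\neq0 .
\]
\end{enumerate}
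The conditions in (H3) are the Melnikov conditions for a quadratic tangency unfolded by $\mu$. Changing the signs of $\psi$ and $\mu$, we take $b,M>0$, and we write $\mu=\mu_*+\delta$. The solutions of $Lz=0$ that decay at $-\infty$ form a plane, so they are spanned by $q'$ and $\psi$.

Fix $g\in C_c^\infty$ with $\ip{q'}{g}=0$ and $\ip{\psi}{g}=1$. Lemma \ref{escape} shows that the solutions starting at $q+a_0\psi$ converge, as $a_0\downarrow0$ and after time translation, to a solution $U$ with $U(-\infty)=q$. We call $U$ the \emph{nucleation orbit}.
\begin{enumerate}
\item[\textbf{(H4)}] As $t\to+\infty$, $\Sigma^{-1}U(t)-q\to0$ in $H^\ell$, and $\limsup t^{3/4}\ip{\Sigma^{-1}U(t)-q}{g}\le0$.
\item[\textbf{(H5)}] The numbers $\beta:=\ip{q'}{\psi}$ and $m:=\lim_{t\to\infty}\ip{\Sigma^{-1}U(t)-q}{q'}$ are nonzero.
\end{enumerate}
Hypothesis (H4) says that one nucleation shifts the front by one step, and that $U$ does not arrive from the repelling side of the fold. The limit $m$ exists by Proposition \ref{relax}. With $\omega$ the mean value of $|P'|^2$, we put
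\[
B=-\frac{\beta m}{2\omega\sqrt{\pi D}},\qquad \Pi z=z-\ip{z}{\psi}\psi,\qquad \tilde q=q'-\beta\psi .
\]

Fix $\kappa>0$ such that all nonzero exponential rates of the stationary equation at $0$ and $P$ exceed $4\kappa$. A function $h$ is \emph{localized} if $e^{3\kappa|x|}h\in L^2$, together with as many derivatives as are used. We write $\jb t=1+|t|$. The smooth cutoff $\chi$ is $0$ for $x\le0$ and $1$ for $x\geq1$. The smooth function $x^+\ge0$ is $0$ for $x\le-1$ and $x$ for $x\ge1$.

\section{Linear dynamics near the front}\label{linear}
This section and the next do not use $b\ne0$, $M\neq0$, (H4) or (H5).

\subsection{Phase coordinates}
Take $0\le\chi_0\in C_c^\infty$, positive on a full period of $P$. Let $\Theta_x$ be the multiple of $\chi_0(\cdot-x^+)q'$ with $\ip{q'}{\Theta_x}=1$. The \emph{coordinates} of a function $z$ are defined by
\[
\varphi=\ip zg,\qquad \theta(x)=\ip{z-\varphi\psi}{\Theta_x},\qquad z=\theta q'+\varphi\psi+w .
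\]
Thus $q'$ and $\psi$ have $\theta_x=w=0$. The phase $\theta$ is smooth and is constant for $x\le-1$; its norms are taken over $x\ge-1$. Put $[z]=\|\theta_x\|+\|w\|_{H^\ell}$. Poincar\'e's inequality gives $\|\theta_x\|_{H^k}\lesssim\|\theta_x\|+\|w\|$ for all $k$. It also gives
\begin{equation}\label{optimal}
[z]\lesssim\|\partial_x\theta_1\|_{H^\ell}+\|w_1\|_{H^\ell}\quad\text{for any decomposition}\quad z=\theta_1q'+\varphi_1\psi+w_1 .
\end{equation}
Both facts remain true with the exponential weights used below.

\begin{lemma}\label{coercive}
The form $Q(z)=-\ip{Lz}{z}$ satisfies $Q(z)\asymp[z]^2$. Moreover,
\begin{equation}\label{agmon}
\|z\|_\infty+\|z\|_{L^2(\RR_-)}\lesssim|\ip z\psi|+\|z\|^{1/2}[z]^{1/2}+[z].
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{agmon} follows from $\|\theta\|_\infty^2\lesssim\|\theta\|\|\theta_x\|$ and $\varphi=\ip{z-\theta q'-w}{\psi}$. Since $Lq'=L\psi=0$,
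\begin{equation}\label{density}
Q(\theta q'+\varphi\psi+w)=\tfrac12\ip{[[L,\theta],\theta]q'}{q'}-2\ip{[L,\theta]q'}{w}+Q(w).
\end{equation}
This is the integral of a quadratic form in $\theta_x$, $w$ and their derivatives, so $Q(z)\lesssim[z]^2$.

Suppose that $[z_n]=1$ and $Q(z_n)\to0$. Subtracting multiples of $\psi$ and of $q'$, the latter cut off slowly far to the right, we may assume $\theta_n(0)=\varphi_n=0$. Then $|\theta_n(x)|\lesssim|x|^{1/2}$. Since $Q\ge0$, any local weak limit $z$ of $z_n$ solves $Lz=0$. It lies in $L^2(\RR_-)$ and has $\theta(0)=\varphi=0$, so $z=0$. Hence $e^{-\kappa|x|}z_n\to0$ in $L^2$, and $z_n\to0$ in $H^{\ell-1}_{\rm loc}$.

Take a smooth partition $\chi_-^2+\chi_+^2=1$ separating the two ends of $\RR$. Then
\[
Q(z_n)=Q_0(\chi_-z_n)+Q_P(\chi_+z_n)+o(1),
\]
where $Q_0,Q_P\geq 0$ are the forms at $0$ and $P$. By (H1), $\chi_-z_n\to0$ in $H^\ell$. The critical Bloch modes are $e^{ikx}(P'+O(k))$, and the others have a spectral gap. Hence $\chi_+z_n=\hat\theta_nP'+\hat w_n$ with $\partial_x\hat\theta_n,\hat w_n\to0$ in $H^\ell$. As $\chi_+z_n$ vanishes far to the left, $\hat\theta_n(0)\to0$. Thus $z_n-\chi_+\hat\theta_nq'\to0$ in $H^\ell$, and \eqref{optimal} gives $[z_n]\to0$, a contradiction.
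\end{proof}

\subsection{Decay estimates}
Let $T$ be large, possibly $T=\infty$. Put $\varrho=\alpha_0T^{-1/2}x^+$, with a small constant $\alpha_0$. Write $\|z\|_\varrho=\|e^\varrho z\|$ and define $H^k_\varrho$ accordingly. Let $\cX=L^1(\RR_+)\cap L^2(\RR)$ and
\[
\|h\|_*=\inf_{h=h_1+h_2}\big(\|e^\varrho h_1\|_\cX+T^{1/4}\|h_2\|_\varrho\big).
\]
For $T=\infty$ this is the norm of $\cX$. We also put
\[
E(z)=\|\theta_x\|_\varrho+\|w\|_\varrho,\qquad E_0(z)=\|e^{-\kappa|x|}\theta_x\|+\|e^{-\kappa|x|}w\| .
\]
Constants never depend on $T$.

\begin{lemma}\label{ode}
We have $E_0(z)\lesssim\|e^{-\kappa|x|}Lz\|$. Let $h$ be orthogonal to $q'$ and $\psi$. If $h$ is localized, then $h=Lh_1$ with $h_1$ localized. If $T<\infty$ and $h\in L^2_\varrho$, then $h=Lh_1$ with $h_1\perp\psi$ and $\|h_1\|_{H^\ell_\varrho}\lesssim T\|h\|_\varrho$.
\end{lemma}

\begin{proof}
By (H1), the only neutral Floquet exponent of $L_P$ is $0$, and it has multiplicity two. An ordinary differential operator with exponential dichotomies on both half-lines is Fredholm \cite{Pa}. This applies to $L$ with the weights $e^{-\kappa|x|}$ and $e^{3\kappa|x|}$. With the first weight the kernel is spanned by $q'$ and $\psi$, on which $E_0$ vanishes. With the second, by duality, the range is the annihilator of $q'$ and $\psi$. This proves the first two claims.

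For the third, solve $L_Ph_+=h$ on $\RR_+$ by variation of constants, integrating the neutral modes from $+\infty$. Their kernel is $O(\jb{x-y})$, so $\|h_+\|_{H^{2\ell}_\varrho}\lesssim T\|h\|_\varrho$. Solve $(-A+Df(0))h_-=h$ on $\RR_-$. Then $h-L(\chi h_++(1-\chi)h_-)$ is localized, of size $O(T\|h\|_\varrho)$, and orthogonal to $q'$ and $\psi$. Apply the second claim to it.
\end{proof}

\begin{lemma}\label{decay}
Let $z=e^{tL}\Pi h$, $0\le t\lesssim T$ and $j\ge0$. If $\|h\|_*\le1$, then
\begin{equation}\label{dec1}
\|z\|_*\lesssim1,\quad E(z)\lesssim\jb t^{-3/4},\quad E_0(z)\lesssim\jb t^{-3/2},\quad|\ip{L^jz}{g}|\lesssim\jb t^{-1/2-j},
\end{equation}
\begin{equation}\label{dec2}
\|L^jz\|_{H^\ell_\varrho}\lesssim t^{-1/4-j},\qquad\|L^jz\|_\infty\lesssim t^{-1/2-j}\qquad(t\ge1),
\end{equation}
and $\|z\|_{H^\ell_\varrho}\lesssim t^{-1/2}$ for $t\le1$. Also $\|z\|_{H^\ell_\varrho}\lesssim\|h\|_{H^\ell_\varrho}$, and
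\begin{equation}\label{dec3}
E(z)+\|z\|_\infty\lesssim t^{-1/4}\|h\|_\varrho\qquad(t\ge1).
\end{equation}
For larger $t$ these bounds hold with a factor $e^{t/2T}$. The numerical range of $L$ on $L^2_\varrho$ lies in the sector $|\arg(\frac1{4T}-\lambda)|\le\frac\pi4$.
\end{lemma}

\begin{proof}
The bounds for $t\le1$ are standard, so let $t\ge1$. For the moment let $\varrho$ be any smooth weight whose derivatives are bounded by a small $\alpha$. We may normalize $\varrho(0)=0$. Insert
\[
e^{\pm\varrho}z=(e^{\pm\varrho}\theta)q'+\varphi\psi+\big(e^{\pm\varrho}w+(e^{\pm\varrho}-1)\varphi\psi\big)
\]
into the polarization of \eqref{density}. The factors $e^{\varrho}$ and $e^{-\varrho}$ cancel pointwise, and the other errors have size $O(\alpha(\|z\|+[z]))$ in $L^2$. Hence, for complex $z$,
\[
|Q(e^{-\varrho}z,e^\varrho z)-Q(z)|\le\tfrac14Q(z)+C\alpha^2\|z\|^2 .
\]
So $L-C\alpha^2$ is sectorial on $L^2_\varrho$, uniformly in the weight. This gives the claim on the numerical range. Up to factors $e^{C\alpha^2t}$, it also gives
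\[
\|L^jz\|_\varrho\lesssim t^{-j}\|h\|_\varrho,\qquad[e^\varrho z]\lesssim t^{-1/2}\|h\|_\varrho .
\]
Since $z\perp\psi$, we have $|\ip{e^\varrho z}{\psi}|\lesssim\alpha\|z\|_\varrho$. By \eqref{agmon}, the norms of $e^\varrho z$ in $L^\infty$ and $L^2(\RR_-)$ are therefore $O(t^{-1/4}\|h\|_\varrho)$, up to the same factor. The dual of this estimate, for the weight $-\varrho$, is
\begin{equation}\label{dual}
\|z\|_\varrho\lesssim t^{-1/4}e^{C\alpha^2t}\big(\|e^\varrho h\|_{L^1(\RR_+)}+\|e^\varrho h\|_{L^2(\RR_-)}\big).
\end{equation}

Return to our weight. By \eqref{optimal}, $E(z)\lesssim[e^\varrho z]+\alpha\|z\|_\varrho$. By Lemma \ref{ode}, $E_0(z)\lesssim\|Lz\|_\infty$. Composing the estimates above, and using $T^{-1/4}\lesssim t^{-1/4}$, we obtain all claims except $\|z\|_*\lesssim1$.

For that one, split $h$ into pieces supported in $\RR_-$ and in the intervals $[k,k+1]$, $k\ge0$. Apply \eqref{dual} to each piece, after adding to $\varrho$ a small multiple of $t^{-1/2}x^+$ or of $t^{-1/2}\sqrt{1+(x-k)^2}$, respectively. The Cauchy--Schwarz inequality then bounds $\|e^\varrho z\|_{L^1(\RR_+)}$, and the bounds can be summed.
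\end{proof}

\subsection{The memory kernel}
A moving front selects its own wavelength, so we introduce a stretching parameter $s$ and put $\eps=(\delta,s)$. Let $A_s$ be $A$ with $\partial_x$ replaced by $(1+s)^{-1}\partial_x$. After rescaling $x$ by $1+s$ and $t$ by $(1+s)^{2\ell}$, equation \eqref{pde} becomes
\[
u_t=F_\eps(u):=(1+s)^{2\ell}\big(-A_su+f(u,\mu_*+\delta)\big).
\]
The difference $F_\eps-F_0$ is $O(|\eps|)$ and involves at most $\ell$ derivatives.

For periodic $u$, the function $F_\eps(u)\cdot u'$ has mean zero. So Lyapunov--Schmidt reduction yields a smooth family of rolls $P_\eps=\Sigma P_\eps$. Put $q_\eps=q+\chi(P_\eps-P)$. The function $F_\eps(q_\eps)$ is localized, and we define $G$ and $g_1$ by
\[
F_\eps(q_\eps)=-D\omega s\,G+\delta g_1+O(|\eps|^2).
\]
Then $\ip{g_1}{\psi}=M$. Since $q((1+s)x)$ is stationary for $\delta=0$, we have $-D\omega G=L(\chi\partial_sP_\eps|_{\eps=0}-xq')$.

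\begin{lemma}\label{memory}
We have $\ip G\psi=0$, $\ip G{q'}=1$ and
\begin{equation}\label{kernel}
\ip{Le^{tL}G}{g}=\frac{\beta}{2\omega\sqrt{\pi D}}\,t^{-3/2}+O(t^{-2}).
\end{equation}
If $h$ is localized, then $\Pi h-\ip h{\tilde q}G=Lh_1$ with $h_1$ localized. If $h\in\cX$, then
\[
e^{tL}\Pi(1_{x\le\sqrt T}\,h)-\ip h{\tilde q}e^{tL}G
\]
obeys \eqref{dec2} with an extra factor that tends to $0$ as $t\to\infty$, uniformly for $t\lesssim T$.
\end{lemma}

\begin{proof}
Continue the critical Bloch waves analytically to solutions $e^{-\gamma x}P_\gamma$ of $L_Pz=\lambda z$, where $\lambda=D\gamma^2+O(\gamma^4)$ and $P_0=P'$. Both $\partial_\gamma P_\gamma-xP'$ and $\partial_sP_\eps-xP'$, taken at $0$, are annihilated by $L_P$. So we can normalize $P_\gamma$ to make them equal. Then $\Psi_\gamma=e^{-\gamma x}(q'+\chi(P_\gamma-P'))$ satisfies
\begin{equation}\label{quasimode}
(\lambda-L)\Psi_\gamma=\gamma D\omega G+O(\gamma^2),
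\end{equation}
with a localized remainder. Pair this with $\psi$ and with $q'$ for $\gamma\downarrow0$. Since $\ip{\Psi_\gamma}{q'}=\omega/\gamma+O(1)$, we get $\ip G\psi=0$ and $\ip G{q'}=1$.

Now let $\lambda$ be small with $|\arg\lambda|\le3\pi/4$, and $\operatorname{Re}\gamma>0$. For localized $h$, the spectral theorem and \eqref{dec2} give $|\ip{(\lambda-L)^{-1}\Pi h}{g}|\lesssim|\lambda|^{-1/2}$. Apply $(\lambda-L)^{-1}\Pi$ to \eqref{quasimode} and pair with $g$. As $\ip{\Pi\Psi_\gamma}{g}=-\beta+O(\gamma)$, we obtain
\[
\ip{(\lambda-L)^{-1}G}{g}=-\frac{\beta}{\omega\sqrt{D\lambda}}+O(1).
\]
Laplace inversion gives \eqref{kernel}. The claim for localized $h$ follows from Lemma \ref{ode}. The last claim follows from it and Lemma \ref{decay}, by approximating $h$ in $\cX$ by compactly supported functions.
\end{proof}

\section{Local dynamics near the front}\label{local}
From now on $|s|\lesssim T^{-1}$ and $|\delta|\lesssim T^{-3/2}$. In particular $\eps=0$ when $T=\infty$.

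\subsection{Nonlinear coordinates}
Let $\Gamma(\varphi)$ be a smooth curve of localized functions with $\Gamma(0)=0$ and $\Gamma'(0)=\psi$. Except in Section \ref{sec-example}, $\Gamma(\varphi)=\varphi\psi$. If $v=u-q_\eps$ is small in $H^{3}$, there is a unique small $z$ whose coordinates satisfy
\begin{equation}\label{chart}
u(x-\theta(x))=q_\eps+\Gamma(\varphi)+w .
\end{equation}
Indeed, \eqref{chart} is equivalent to
\[
z=v+\big(u(x-\theta)-u+\theta q'\big)+\big(\varphi\psi-\Gamma(\varphi)\big),
\]
which defines a contraction for $(\theta,\varphi)$ in the supremum norm. The solution is Lipschitz in $v$ for this norm. The norms of $z$ and $v$ in $H^k_\varrho$ are comparable, and $z-v$ is quadratically small:
\begin{equation}\label{zv}
\begin{aligned}
\|z-v\|_{H^k_\varrho}+\|z-v\|_*&\lesssim(T^{-3/4}+\|v\|_{H^{k+1}_\varrho})\|v\|_{H^{k+1}_\varrho},\\
\|z-v\|_\infty&\lesssim(|\eps|+\|v\|_{C^1})\|v\|_\infty .
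\end{aligned}
\end{equation}

Let $u$ be a solution that has existed for at least one unit of time, so that all its derivatives are bounded. Let $Y$ be the collection of the following functions: the $x$-derivatives of $\theta_x$ and $w$ of orders $0,\dots,2\ell$, the restriction of $\theta_t$ to $x\ge-1$, and $\dot\varphi\psi$. Let $\|Y\|$ and $\|Y\|_0$ be its $H^1$ norms with the weights $e^\varrho$ and $e^{-\kappa|x|}$.

\begin{lemma}\label{equation}
With $\cR(\varphi)=F_\eps(q_\eps+\Gamma(\varphi))$, we have $z_t=Lz+\cR(\varphi)+\cN$, where
\begin{equation}\label{N}
\|\cN\|_*\lesssim(T^{-3/4}+\|Y\|)\|Y\|+|\varphi|\|Y\|_0,\qquad|\ip\cN\psi|\lesssim(T^{-1}+|\varphi|+\|Y\|_0)\|Y\|_0 .
\end{equation}
Let $\cE$ be the sum of $E(z)$ and the localized norm of $\cR(\varphi)$. Then
\begin{equation}\label{smooth}
\|Y(t)\|^2\lesssim\cE(t)^2+\int_{t-1}^t\cE^2 .
\end{equation}
The same holds for higher derivatives of $Y$, and for $\|Y\|_0$ with $E_0$ in place of $E$.
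\end{lemma}

\begin{proof}
The function $V=u(x-\theta,t)$ solves
\[
V_t=F_\eps^\theta(V)-\frac{\theta_tV_x}{1-\theta_x},
\]
where $F^\theta_\eps$ is $F_\eps$ with $\partial_x$ replaced by $(1-\theta_x)^{-1}\partial_x$. Since $F_0^\theta(q(x-\theta))=0$ for every $\theta$, the part of $F^\theta_0(q)$ linear in $\theta$ is $L(\theta q')$. Expanding at $q_\eps+\Gamma(\varphi)$ gives the equation for $z$. The remainder $\cN$ is a sum of components of $Y$, each multiplied by a factor $O(|\eps|+|\varphi|e^{-2\kappa|x|}+|Y|)$. On $x<-1$ there is also the constant $\theta_t(-1)$, multiplied by $O(|\varphi|e^{-2\kappa|x|}+|w_x|)$. This gives \eqref{N}.

The sum $Lz+\cN$ can be written as a differential operator with smooth bounded coefficients applied to $(\theta_x,w)$, plus small multiples of $\theta_t$ and $\dot\varphi$. Pair the equation with $g$, $\psi$ and $\Theta_x$, and integrate by parts. This gives $|\dot\varphi|+\|\theta_t\|_{H^k_\varrho}\lesssim\cE$ for every $k$.

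Finally, the equation for $V$ is a linear, uniformly parabolic equation for $w$ with smooth bounded coefficients. Its source is $O(\cE)$ in every $H^k_\varrho$. The usual energy estimates on $[t-1,t]$ give \eqref{smooth}. The argument is the same for the weight $e^{-\kappa|x|}$.
\end{proof}

\subsection{A Riccati equation}
Let $\Gamma=\varphi\psi$ and $a=\ip z\psi$. Expanding $\cR$ and using \eqref{N}, we get
\begin{gather}
z_t=Lz-D\omega sG+n,\qquad\|n\|_*\lesssim T^{-3/2}+\varphi^2+\|Y\|^2,\label{n}\\
\dot a=M\delta+b\varphi^2+O\big(|\varphi|^3+(T^{-1}+\|Y\|_0)(T^{-1}+|\varphi|+\|Y\|_0)\big).\label{a}
\end{gather}
Suppose that the coordinates are valid from a time $R$ on. For $4R\le t\lesssim T$, split $\Pi z=z^{\rm o}+z^{\rm r}$ into an old and a recent part, and define $\xi$, by
\[
z^{\rm r}(t)=\int_{t/2}^te^{(t-t')L}\Pi n(t')\,dt',\qquad\xi=a+\ip{z^{\rm o}}g=\varphi-\ip{z^{\rm r}}g .
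\]
Duhamel's formula gives
\begin{gather}
\dot\xi=\dot a+I(t)+O\big(t^{-1/2}\|n(t/2)\|_*\big),\label{xi}\\
I(t)=\Big\langle e^{(t-R)L}\big(Lz(R)-D\omega sG\big)+\int_R^{t/2}Le^{(t-t')L}n\,dt',\ g\Big\rangle .\notag
\end{gather}
If $K_0=\|z(R)\|_*+T|s|+\int_R^{t/2}\|n\|_*$ is bounded, then Lemma \ref{decay} gives
\begin{equation}\label{old}
|I|\lesssim t^{-3/2},\quad E(z^{\rm o})\lesssim t^{-3/4},\quad E_0(z^{\rm o})\lesssim t^{-1},\quad\|z^{\rm o}\|_\infty\lesssim t^{-1/2},\quad\|z^{\rm o}\|_{H^\ell_\varrho}\lesssim t^{-1/4}.
\end{equation}

\section{Dynamics for the organizing center}\label{center}

\subsection{Leaving the front}
\begin{lemma}\label{escape}
Fix a small $a_1>0$. Let $a_0$ be small, and either $T=\infty$ or $a_0=T^{-3/14}$. Let $u=q_\eps+v$ start at $v=a_0\psi+y$, where $y\perp\psi$ and $\|y\|_{H^\ell_\varrho}\le a_0^{9/8}$. Then $a=\ip v\psi$ increases to $a_1$.

Translate time so that this happens at $t=0$, and let $t_-\asymp-1/a_0$ be the initial time. With $\hat t=a_1^{-1}-bt$, we have on $[t_-,0]$
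\begin{equation}\label{class}
a=\hat t^{-1}+O(\hat t^{-9/8}),\qquad\|\Pi v\|_{H^\ell_\varrho}\lesssim\hat t^{-9/8}.
\end{equation}
As $a_0\to0$, $v$ converges in $H^\ell$, locally uniformly in $t\le0$, to a limit $U-q$ that does not depend on $y$ or $\eps$. This limit satisfies \eqref{class} with $\varrho=0$, and $U(t)-q\in\cX$.
\end{lemma}

\begin{proof}
We have $v_t=Lv+h$, where $h=F_\eps(q_\eps+v)-Lv$. As long as $\|\Pi v\|_{H^\ell_\varrho}\le K_1a^{9/8}$ and $a_0\le a\le a_1$,
\begin{equation}\label{transverse}
\|h\|_*\lesssim a^2,\qquad\dot a=ba^2\big(1+O(a^{1/8})\big).
\end{equation}
Then $a(t')^{-1}\ge a(t)^{-1}+b(t-t')/2$ for $t'\le t$, and Lemma \ref{decay} gives $\|\Pi v\|_{H^\ell_\varrho}\le Ca_0^{9/8}+Ca^{5/4}$. This improves the assumed bound if $K_1$ is large and $a_1$ small. Integrating \eqref{transverse} proves \eqref{class}.

Let $d$ be the difference of two such solutions on their common interval $[t_-,0]$. Put $d_a=\ip d\psi$, so that $d_a(0)=0$, and
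\[
d_1=\sup\hat t\,|d_a|,\qquad d_2=\sup\hat t\,\|\Pi d\|_{H^\ell}.
\]
For both solutions $|\eps|\lesssim|t_-|^{-4}$. Lemma \ref{decay} with $T=\infty$ gives $d_2\lesssim|t_-|^{-1/8}+a_1^{1/4}(d_1+d_2)$. Also
\[
\dot d_a=\frac{2b}{\hat t}\,d_a+O\big(\hat t^{-2}d_2+\hat t^{-17/8}d_1+|t_-|^{-4}\big).
\]
Multiplying by $\hat t^2$ and integrating back from $0$, we get $d_1\lesssim d_2+a_1^{1/8}d_1+|t_-|^{-2}$. Hence $d_1+d_2\lesssim|t_-|^{-1/8}$, which proves convergence. Finally, $U-q=\int_{-\infty}^te^{(t-t')L}h\,dt'$, and this integral converges in $\cX$.
\end{proof}

\subsection{Arriving at the shifted front}
\begin{proposition}\label{relax}
Suppose that $\Sigma^{-1}U-q\to0$ in $H^\ell$. For large $t$, the coordinates of $\Sigma^{-1}U$ satisfy
\[
\varphi^2+\|Y\|^2+\|n\|_\cX\lesssim t^{-3/2},\qquad\|\Sigma^{-1}U-q\|_{C^1}\lesssim t^{-1/2}.
\]
The limit $m$ exists and $B\ge0$. Under {\rm(H4)} and {\rm(H5)}, $B>0$ and $\xi(t)<0$ for all large $t$.
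\end{proposition}

\begin{proof}
By parabolic smoothing, $z\to0$ in every $H^k$. Take $R$ large. By Duhamel's formula and \eqref{zv}, $z(R)\in\cX$. We have
\[
\tfrac12\tfrac d{dt}\|z\|^2+Q(z)=\ip zn=o(\varphi^2+\|Y\|^2),\qquad\tfrac34b\varphi^2\le\dot a+C\|Y\|^2 .
\]
Integrating both and using Lemma \ref{coercive} and \eqref{smooth}, we obtain $\int_R^\infty(\varphi^2+\|Y\|^2)<\infty$. So $K_0$ is bounded.

Let $\bar n(t)=\sup_{t'\ge t}(\varphi^2+\|Y\|^2)$. By \eqref{dec1},
\[
E(z^{\rm r})+|\ip{z^{\rm r}}g|\lesssim\int_{t/2}^t\frac{\|n\|_\cX\,dt'}{\sqrt{t-t'}}\lesssim\Big(\bar n(t/2)\int_{t/2}^\infty\|n\|_\cX\Big)^{1/2}=o\big(\bar n(t/2)^{1/2}\big).
\]
With \eqref{smooth} and \eqref{a}--\eqref{old}, this gives
\[
\|Y\|^2+(\varphi-\xi)^2\le e(t),\qquad\dot\xi\ge\tfrac b2\xi^2-e(t),\qquad\text{where}\quad e(t)=Ct^{-3/2}+o(\bar n(t/3)).
\]
We may take $e$ decreasing. Compare $\xi$ on $[t/2,2t]$ with solutions of the Riccati equation with constant forcing $-e(t/2)$. This yields $\xi(t)^2\lesssim e(t/2)$, since larger positive values blow up before time $2t$, and larger negative values cannot survive from time $t/2$. Hence $\bar n(t)\le Ct^{-3/2}+o(\bar n(t/6))$. Iteration gives $\bar n(t)\lesssim t^{-3/2}$.

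Now Lemma \ref{decay} gives $\|z^{\rm r}\|_\infty+\|Y\|_0\lesssim t^{-1}$. The bound in $C^1$ follows from \eqref{old}. Since $\frac d{dt}\ip z{\tilde q}=\ip n{\tilde q}$ is integrable, $\ip z{\tilde q}$ has a limit. As $a\to0$, and $z-v\to0$ in $\cX$, this limit is $m$. Lemma \ref{memory} now gives $I(t)=-Bt^{-3/2}+o(t^{-3/2})$, and therefore
\[
\dot\xi=b\xi^2-Bt^{-3/2}+o(t^{-3/2}).
\]
If $B<0$, then $\xi$ blows up in finite time, which is impossible.

Assume (H4) and (H5). By \eqref{zv}, $\xi=\ip{\Sigma^{-1}U-q}g+O(t^{-1})\le o(t^{-3/4})$. So $\dot\xi\le-Bt^{-3/2}/2$ at all large times at which $\xi\ge0$. Hence $\xi$ becomes negative and stays negative.
\end{proof}

\section{Global bifurcation: depinned fronts}\label{global}
Assume (H1)--(H5) and $\delta>0$. We now set
\begin{equation}\label{T}
T=\left(\frac{\zeta(3/2)B}{M\delta}\right)^{2/3}.
\end{equation}

\subsection{The return map}
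We use the cross section $\{q_\eps+T^{-3/14}\psi+y:\ y\perp\psi\}$. The only property of the exponent $3/14$ that matters is that it lies between $1/5$ and $2/9$. Given $y$ and $s$, define $Z$ and $\Phi$ by
\[
Z_t=LZ-D\omega sG,\qquad Z(0)=y+mG,\qquad\Phi(t)=M\delta+\ip{Z_t(t)}g .
\]
The next result says that a nucleation acts as the impulse $mG$, and that the following nucleation occurs when $\Phi$ changes sign.

\begin{proposition}\label{return}
Fix $K,\nu>0$. Let $\|y\|_{H^\ell_\varrho}\le KT^{-1/4}$, $|s|\le K/T$ and $\nu\le\tau_-<\tau_+\le1/\nu$. Suppose that
\[
\Phi(t)\le-\nu t^{-3/2}\ \text{ on }[1/\nu,\tau_-T],\qquad\Phi(t)\ge\nu T^{-3/2}\ \text{ on }[\tau_+T,(\tau_++\nu)T].
\]
Let $u$ start at the point $y$ of the section. For small $\delta$ there is a first time $t_1\ge\sqrt T$ at which $\Sigma^{-1}u$ lies in the section, say at $y_1$. The crossing is transverse and, uniformly in the data,
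\[
\tau_-T\le t_1\le(\tau_++\nu)T,\qquad\|y_1-Z(t_1)\|_{H^\ell_\varrho}=o(T^{-1/4}).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: nucleation.} Lemma \ref{escape} applies, because $\frac98\cdot\frac3{14}<\frac14$. We translate time as in that lemma, by $|t_-|\asymp T^{3/14}$. By continuous dependence and smoothing, at each fixed time $u-q_\eps$ is bounded in $H^k_\varrho$ and converges to $U-q$ in $H^k$.

Write $h_\delta\leadsto h$ if $\|h_\delta-1_{x\le\sqrt T}h\|_*\to0$. This relation is preserved by $\Sigma^{-1}$, and by $e^{tL}$ for fixed $t$, as one checks on compactly supported $h$. It holds for all our quadratic terms. Indeed, on $x>\sqrt T$ the weight can be placed on one factor, while the other factor tends to $0$ there in $H^1$.

Let $R$ be as in Proposition \ref{relax}, and put $y^\flat=e^{(R-t_-)L}y$. Duhamel's formula and dominated convergence, with the bound \eqref{transverse}, give
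\[
u(R)-q_\eps-y^\flat\leadsto U(R)-q .
\]
Since $\Sigma^{-1}q'-q'$ is localized, \eqref{dec3} gives
\[
\|\Sigma^{-1}y^\flat-y^\flat\|_\varrho\lesssim E(y^\flat)+\|y^\flat\|_\infty=o(T^{-1/4}).
\]
From time $R$ on we use the coordinates $z$ of $\Sigma^{-1}u$, and mark those of $\Sigma^{-1}U$ with a subscript. Locally uniformly in $t$,
\begin{equation}\label{limit}
z(R)-y^\flat\leadsto z_U(R),\qquad n(t)\leadsto n_U(t),\qquad\xi(t)\to\xi_U(t).
\end{equation}

\emph{Step 2: waiting.} We choose large constants $C_1$, $\Lambda$, $R'$, in this order, and then take $\delta$ small. Put $\Omega(t)=\max\{t^{-3/4},\xi(t)/C_1\}$. Let $t_2$ be the first time after $R'$ at which $\xi=2T^{-3/14}$ or $t=(\tau_++\nu)T$. We claim that on $[R'/3,t_2]$
\begin{equation}\label{boot}
\varphi^2+\|n\|_*\le\Lambda\Omega^2,\qquad\xi\ge-C_1t^{-3/4},\qquad\dot\xi\ge\tfrac b2\xi^2\ \text{ wherever }|\xi|\ge C_1t^{-3/4}.
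\end{equation}
This holds up to $R'$ by \eqref{limit} and Proposition \ref{relax}. Suppose that it holds up to some $t\ge R'$. The last inequality implies
\[
\Omega(t')\lesssim t'^{-3/4}+\big(\Omega(t)^{-1}+t-t'\big)^{-1}\qquad(t'\le t).
\]
Hence $\int_{R'}^t\|n\|_*\lesssim\Lambda(R'^{-1/2}+T^{-3/14})$, so $K_0$ is bounded independently of $C_1$, $\Lambda$ and $R'$. Moreover, for $0<\gamma<1$,
\begin{equation}\label{recent}
\int_{t/2}^t(t-t')^{-\gamma}\|n\|_*\,dt'\lesssim\Lambda\big(t^{-1/2-\gamma}+\Omega(t)^{1+\gamma}\big).
\end{equation}
Use this with $\gamma=1/2$, together with \eqref{dec1}, \eqref{smooth}, \eqref{old} and $t^{-1}\le\Omega^{4/3}$. We get
\[
|\varphi-\xi|+\|Y\|_0\lesssim\Lambda\Omega^{4/3},\qquad\|Y\|\lesssim t^{-3/4}+\Lambda\Omega^{4/3}.
\]
Then \eqref{a} and \eqref{xi} give
\begin{equation}\label{riccati}
\dot\xi=b\xi^2+M\delta+I(t)+O_\Lambda(\Omega^{7/3}),\qquad|M\delta+I(t)|\le C_0t^{-3/2},
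\end{equation}
with $C_0$ independent of $C_1$, $\Lambda$ and $R'$.

Take $C_1$ with $bC_1^2\ge8C_0$. Since $\Omega$ is small, $\dot\xi\ge\frac34b\xi^2$ wherever $|\xi|\ge C_1t^{-3/4}$. In particular $\xi$ cannot cross $-C_1t^{-3/4}$ downwards, and $|\xi|\le C_1\Omega$. By \eqref{n}, $\varphi^2+\|n\|_*\le C_2\Omega^2$ with $C_2$ independent of $\Lambda$. Taking $\Lambda\ge2C_2$ proves \eqref{boot}. The coordinates remain valid, because $\|z\|_{H^k_\varrho}\lesssim t^{-1/4}+\Omega$ by \eqref{smooth}, \eqref{old} and \eqref{recent}.

\emph{Step 3: comparison with $Z$.} As $t\to\infty$ and $\delta\to0$ with $t\le t_2$,
\begin{equation}\label{compare}
M\delta+I(t)=\Phi(t)+o(t^{-3/2}),\qquad\|z^{\rm o}(t)-Z(t)\|_{H^\ell_\varrho}=o(t^{-1/4}).
\end{equation}
To see this, split the integral over $[R,t/2]$ at a large fixed time $R_1$. By Step 2 and Lemma \ref{decay}, the later part contributes a relative error $O(\Lambda(R_1^{-1/2}+T^{-3/14}))$. To the earlier part, and to $z(R)-y^\flat$, apply \eqref{limit} and Lemma \ref{memory}. Up to small errors, they sum to $e^{tL}G$ times
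\[
\ip{z_U(R)}{\tilde q}+\int_R^{R_1}\ip{n_U}{\tilde q}\,dt',
\]
which tends to $m$ as $R_1\to\infty$. The terms containing $s$ agree up to a bounded time shift. Finally, replacing $e^{(t-t_-)L}y$ by $e^{tL}y$ costs a relative error
\[
\min\{1,|t_-|/t\}\,(t/T)^{1/4}\le(|t_-|/T)^{1/4}\to0 .
\]

\emph{Step 4: return.} On any fixed interval starting at $R'$ we have $\xi<0$, by \eqref{limit}. After that and until $\tau_-T$, \eqref{riccati} and \eqref{compare} show that $\dot\xi<0$ whenever $\xi=0$. So $\xi<0$ up to $\tau_-T$. After $\tau_+T$ they give $\dot\xi\ge\frac b2\xi^2+\frac\nu2T^{-3/2}$. So $\xi$ reaches $2T^{-3/14}$ by the time $\tau_+T+O(T^{3/4})$.

By \eqref{zv} and \eqref{old},
\[
\ip{\Sigma^{-1}u-q_\eps}\psi=\xi+O(t^{-1/2}+\Omega^2).
\]
For $t\ge\sqrt T/2$, this is less than $T^{-3/14}$ while $\xi<0$, and it exceeds $T^{-3/14}$ at $t_2$. This locates $t_1$.

At the return, \eqref{dec2} and \eqref{recent} give $\|z^{\rm r}\|_{H^\ell_\varrho}\lesssim T^{-15/56}$. By \eqref{zv}, $y_1-\Pi z=O(T^{-3/7})$. Both are $o(T^{-1/4})$, as is the change in $Z$ caused by our translation of time. So \eqref{compare} gives the estimate for $y_1$. Transversality follows from \eqref{transverse}, applied at $y_1$.
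\end{proof}

\subsection{The moving fronts}
\begin{theorem}\label{main}
Assume {\rm(H1)--(H5)}. Then $B>0$, and for every small $\delta>0$ equation \eqref{pde} with $\mu=\mu_*+\delta$ has a bounded entire solution with
\[
u(x,t+T_\delta)=S^{-1}u(x+p_\delta,t).
\]
It tends to $0$ as $x\to-\infty$, and it converges exponentially to a stationary roll pattern close to $P$ as $x\to+\infty$. As $\delta\to0$,
\[
T_\delta=(1+o(1))\left(\frac{\zeta(3/2)B}{M\delta}\right)^{2/3},\qquad\frac{p_\delta}p=1+\frac{m+o(1)}{D\omega T_\delta}.
\]
In particular, its speed $|p_\delta|/T_\delta$ is asymptotic to a positive multiple of $\delta^{2/3}$.
\end{theorem}

\begin{proof}
Let $\tau\in[\frac12,2]$ and $\sigma=\tau T$. Let $e\perp\psi$ with $\|e\|_{H^\ell_\varrho}\le\epsilon_0T^{-1/4}$, for a small fixed $\epsilon_0$. We first solve the linear problem
\begin{equation}\label{linper}
y=Z(\sigma)+e
\end{equation}
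for $(y,s)$. Put
\[
j_0(\lambda)=\frac{e^\lambda-1}\lambda,\qquad j_1(\lambda)=\frac{e^\lambda}{1-e^\lambda}+\frac1\lambda,
\]
so that $Z(\sigma)=e^{\sigma L}(y+mG)-D\omega s\sigma j_0(\sigma L)G$.

The function $j_1$ is analytic and $O(1/|\lambda|)$ on the sector $|\arg(1-\lambda)|\le\pi/3$, and $(2-\lambda)j_1(\lambda)+1=O(1/|\lambda|)$ there. By Lemma \ref{decay} and the Dunford calculus, $j_1(\sigma L)$ and $(2-\sigma L)j_1(\sigma L)$ are uniformly bounded on $L^2_\varrho$. They commute with $L$, so they are also uniformly bounded on $H^\ell_\varrho$. By \eqref{dec2}, the functions
\[
j_0(\sigma L)G=\int_0^1e^{t\sigma L}G\,dt,\qquad(2-\sigma L)^{-1}G=\int_0^\infty e^{-2t}e^{t\sigma L}G\,dt
\]
are $O(T^{-1/4})$ in $H^\ell_\varrho$. Hence so is $y_*:=mj_1(\sigma L)G$.

We have $|\ip e{q'}|\lesssim T^{1/4}\|e\|_\varrho$. The function $e'=e-\ip e{q'}j_0(\sigma L)G$ is orthogonal to $q'$ and $\psi$, so Lemma \ref{ode} allows us to define
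\begin{equation}\label{ys}
s=\frac{m+\ip e{q'}}{D\omega\sigma},\qquad y=y_*+\big(1+j_1(\sigma L)-(\sigma L)^{-1}\big)e' .
\end{equation}
Then $\|y-y_*\|_{H^\ell_\varrho}\lesssim\|e\|_{H^\ell_\varrho}$. The identities $(1-e^\lambda)j_1=e^\lambda-j_0$ and $(1-e^\lambda)(1+j_1-1/\lambda)=1$ show that \eqref{linper} holds.

By the spectral theorem in the unweighted space,
\[
Z_t=m\sum_{k\ge0}Le^{(t+k\sigma)L}G+Le^{tL}(y-y_*)-\frac{\ip e{q'}}\sigma e^{tL}G .
\]
So \eqref{dec1}, \eqref{kernel} and \eqref{T} give, for $1\le t\lesssim T$,
\[
\Phi(t)=B\Big(\zeta(3/2)T^{-3/2}-\sum_{k\ge0}(t+k\sigma)^{-3/2}\Big)+O(t^{-2})+O\big(T^{1/4}\|e\|_{H^\ell_\varrho}t^{-3/2}\big).
\]
Let $\vartheta(\tau)$ be the unique positive root of $\sum_{k\ge0}(\vartheta+k\tau)^{-3/2}=\zeta(3/2)$. It is continuous and decreasing in $\tau$, and $\vartheta(1)=1$. Proposition \ref{return} applies with $\tau_\pm$ close to $\vartheta(\tau)$. It shows that
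\begin{equation}\label{time}
t_1/T-\vartheta(\tau)\to0\quad\text{as}\quad\delta\to0\ \text{ and }\ T^{1/4}\|e\|_{H^\ell_\varrho}\to0 .
\end{equation}

Consider the map
\[
(e,\tau)\longmapsto\Big(y_1-Z(t_1),\ \min\big\{2,\max\{\tfrac12,t_1/T\}\big\}\Big).
\]
Its first component is $o(T^{-1/4})$, so it maps the set of admissible $(e,\tau)$ into itself. On bounded subsets of $H^\ell_\varrho$, the weak topology is that of the norm $\|e^{-\kappa|x|}\cdot\|$. In this topology our set is compact and convex. The maps \eqref{ys} and $Z$ are continuous in it, being linear in $e$ and norm continuous in the parameters. The flow is continuous in it by Gronwall's inequality, and $t_1$ is continuous by transversality. Schauder's theorem gives a fixed point.

Since $\vartheta(\frac12)>1>\vartheta(2)$, \eqref{time} excludes $\tau=\frac12$ and $\tau=2$ for small $\epsilon_0$ and $\delta$. Hence $t_1=\sigma$, and $y_1=Z(\sigma)+e=y$. This means $u(\sigma)=\Sigma u(0)$, so $u$ extends to an entire solution. Its limits in $x$ follow from $u-q_\eps\in H^\ell_\varrho$.

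At the fixed point $e=o(T^{-1/4})$. So \eqref{time} gives $\tau=\vartheta(\tau)+o(1)$, that is, $\tau\to1$. Undoing the rescaling, we have $T_\delta=(1+s)^{2\ell}\sigma$ and $p_\delta=(1+s)p$, with $s$ given by \eqref{ys}.
\end{proof}

The same time scale appears without any tuning of the wavelength.

\begin{corollary}\label{ivp}
Let $s=0$, and let $u$ start at $q_\eps+T^{-3/14}\psi$. For each fixed $k$, the time $t_k$ of its $k$-th return satisfies $t_k/T\to\tau_k$ as $\delta\to0$. Here $\tau_0=0$, and $\tau_{k+1}>\tau_k$ is determined by
\[
\sum_{j=0}^k(\tau_{k+1}-\tau_j)^{-3/2}=\zeta(3/2).
\]
\end{corollary}

\begin{proof}
Put $t_0=0$ and argue by induction. At time $t_k$ we have $y=m\sum_{j<k}e^{(t_k-t_j)L}G+o(T^{-1/4})$. So
\[
\Phi(t)=M\delta-B\sum_{j\le k}(t+t_k-t_j)^{-3/2}+O(t^{-2})+o(t^{-3/2}),
\]
and Proposition \ref{return} gives the next step.
\end{proof}

\section{An explicit example}\label{sec-example}
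Consider the cubic--quintic Ginzburg--Landau equation with $N$-fold anisotropy,
\begin{equation}\label{GL}
u_t=(\partial_x-i)^2u-(1-|u|^2)(1-3|u|^2)u+\mu u+\eta\,\bar u^{N-1}.
\end{equation}
It has the form \eqref{pde}. The last term couples the envelope of a front to the rolls, in the spirit of the nonadiabatic effects of \cite{BSC}.

\begin{theorem}\label{example}
Let $N$ be large and $0<\eta<\eta_0(N)$. There is $\mu_*=O(\eta)$ at which \eqref{GL} satisfies {\rm(H1)--(H5)}, with $S=e^{2\pi i/N}$ and $p=2\pi/N+O(\eta)$. Moreover,
\[
M=1+O(\eta),\qquad B=\frac p{16\sqrt\pi}\big(1+O(p^{1/2})\big).
\]
Hence \eqref{GL} has stationary fronts for $\mu$ slightly below $\mu_*$, and fronts with speed asymptotic to a positive multiple of $(\mu-\mu_*)^{2/3}$ for $\mu$ slightly above $\mu_*$.
\end{theorem}

\begin{proof}
\emph{Step 1: the case $\mu=\eta=0$.} Here $P=e^{ix}$ and $q=\rho e^{ix}$, where $\rho=(1+e^{-2x})^{-1/2}$ solves $\rho'=\rho(1-\rho^2)$. On $z=e^{ix}(z_1+iz_2)$, the operator $L$ splits into two Schr\"odinger operators. They annihilate the positive functions $\rho'$ and $\rho$, so $L\le0$. At $P$ they become $\partial_x^2-4$ and $\partial_x^2$. Thus (H1) and (H2) hold, with
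\[
\psi=2\rho'e^{ix},\qquad D=\omega=M=1,\qquad\beta=\tfrac12 .
\]
Section \ref{linear} applies. The symmetries give a family of fronts $\rho(x+X)e^{ix}=e^{-iX}q(x+X)$. Let $g_X$ and $G_X$ be the corresponding images of $g$ and $G$.

\emph{Step 2: the tangency.} For small $(\mu,\eta,s)$ the diffusively stable rolls persist; we again call them $P$, and we write $F$ for the rescaled right-hand side. If $u$ tends to $0$ and to $P$ at the two ends, then $\ip{F(u)}{u'}$ is a boundary term that depends only on $P$. Its derivative in $s$ is $-D\omega\ne0$, by Lemma \ref{memory}. Choose $s=s(\mu,\eta)$ so that it vanishes. We keep this scale for $x$, so that $p=2\pi/N$; this changes nothing in the previous sections.

By Lemma \ref{ode} and the implicit function theorem, there are unique small $r$, $r_2$ and localized $w\perp g_X$ such that
\[
u_X=\rho(x+X)e^{ix}+\chi(x+X)(P-e^{ix})+w\qquad\text{solves}\qquad F(u_X)=rg_X+r_2G_X .
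\]
They are smooth in $(X,\mu,\eta)$, and $u_{X+p}=\Sigma u_X$ by uniqueness. Pairing with $u_X'$ gives $r_2=O(|\mu|+\eta)\,r$. Pairing with $2\rho'(x+X)e^{ix}$ gives, in $C^2$ with respect to $X$,
\[
r=\mu+\eta\operatorname{Re}(c_Ne^{-iNX})+O(\mu^2+\eta^2).
\]
The substitution $t=\rho^2$ evaluates the coefficient as a value of Euler's Beta function:
\[
c_N=2\int\rho^{N-1}\rho'e^{iNx}\,dx=\operatorname{Beta}\Big(\frac{N+iN}2,\,1-\frac{iN}2\Big)\ne0 .
\]

Define $\mu_*$ by $\min_Xr=0$. At $\mu_*$ we have $r\ge0$, with nondegenerate zeros exactly on a set $X_*+p\mathbb Z$. For slightly smaller $\mu$, the function $r$ changes sign, which gives stationary fronts. Put $q=u_{X_*}$ and $\psi=\partial_Xu_X/\|\partial_Xu_X\|$ at $X_*$. Differentiating the equation for $u_X$ twice gives $L\psi=0$ and $b>0$. By continuity $M=1+O(\eta)$. This proves (H3).

Regarded as functions of $(\theta_x,w)$, both \eqref{density} and $[\theta q'+w]$ depend continuously on $\eta$, uniformly on bounded sets. So $Q(z)\gtrsim[z]^2$ persists, which proves (H2). For the same reason, the constants in Sections \ref{linear} and \ref{local} can be taken independent of $N$ and $\eta$ once $\eta<\eta_0(N)$. We take $\eta_0(N)$ so small that all terms $O(\eta)$ are less than $p^2$, and we correct $g_{X_*}$ by $O(\eta)$ to obtain $g$.

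\emph{Step 3: the nucleation orbit is trapped.} Use the coordinates \eqref{chart} with $T=\infty$ and $q+\Gamma(\varphi)=u_X$, where $\varphi=(X-X_*)\|\partial_Xu_{X_*}\|$. Then $q+\Gamma(\varphi_1)=\Sigma q$ for some $\varphi_1=p/2+O(\eta)$. On $[0,\varphi_1]$ we have $\cR(\varphi)=r(\varphi)(g+O(p))$ and $|r'|\le1$. The function $r$ is positive inside this interval and zero at its ends.

Along $U$, write $z_t=Lz+rg+n$, and put
\[
J(t)=\int_{-\infty}^tr\,dt',\qquad\cM(t)=\int_{-\infty}^t\jb{t-t'}^{-3/2}r\,dt',\qquad k(t)=\ip{e^{tL}g}g .
\]
By the spectral theorem, $k\ge\ip g\psi^2=1$, and $-k'$ is nonnegative and decreasing. Since $\ip g{\tilde q}=-\beta$, Lemma \ref{memory} gives $-k'(t)\asymp\jb t^{-3/2}$.

We claim that for all $t$
\begin{equation}\label{trap}
0<\varphi<\varphi_1,\qquad\|n\|_\cX\le p^{1/2}\cM .
\end{equation}
Near $t=-\infty$ this follows from \eqref{class}. Indeed, there $r$ is asymptotic to a multiple of $t^{-2}$, so $r\lesssim\cM$, while $\|\cN\|_\cX=O(|t|^{-17/8})$.

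Suppose that \eqref{trap} holds before time $t$. Use Duhamel's formula from $-\infty$, Lemma \ref{decay}, and the bounds $\int^t\cM\lesssim J$ and $\jb{\cdot}^{-3/2}*\cM\lesssim\cM$. We obtain
\begin{align}
\varphi&=\int_{-\infty}^tk(t-t')r\,dt'+O(p^{1/2}J),\label{v1}\\
\dot\varphi&=k(0)r+\int_{-\infty}^tk'(t-t')r\,dt'+O(p^{1/2}\cM).\label{v2}
\end{align}
By \eqref{v1}, $J/2\le\varphi\le\varphi_1\lesssim p$. Also $\|z\|\lesssim J$, so the coordinates remain valid. By \eqref{v2}, $|\dot r|\lesssim r+\cM$, and integration over $[t-1,t]$ gives $r\lesssim\cM$.

Next, $E_0(z)\lesssim\cM$. By the Cauchy--Schwarz inequality,
\[
E(z)\lesssim\int_{-\infty}^t\jb{t-t'}^{-3/4}\cM\,dt'\lesssim(J\cM)^{1/2}.
\]
Lemma \ref{equation} now gives $\|Y\|_0\lesssim\cM$ and $\|Y\|^2\lesssim J\cM$. Hence $\|n\|_\cX\lesssim p\cM$, which improves the second part of \eqref{trap} for small $p$.

If $\varphi(t)=\varphi_1$, then $r(t)=0$. So \eqref{v2} gives $\dot\varphi\le-c_0\cM+Cp^{1/2}\cM<0$ with $c_0>0$. This is impossible at a first hitting time. The claim follows.

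\emph{Step 4: hypotheses {\rm(H4)} and {\rm(H5)}.} The function $r$ is integrable and Lipschitz in $t$, so it tends to $0$. Since $\varphi\ge J/2$, we get $\varphi\to\varphi_1$. By Duhamel's formula $\Pi z\to0$ in $L^2$, and $\|Y\|\to0$. Hence $\theta,w\to0$, and $U-\Sigma q\to0$ in $H^\ell$.

Proposition \ref{relax} now gives $\|U-\Sigma q\|_{C^1}\lesssim t^{-1/2}$. As the coordinates are Lipschitz, $\|\theta\|_\infty+|\varphi-\varphi_1|\lesssim t^{-1/2}$. Thus $r$, $\cM$ and $\|Y\|_0$ are $O(t^{-1})$. On compact sets,
\[
U-\Sigma q=\theta(0)\,\Sigma q'+(\varphi-\varphi_1)\Sigma\psi+O(t^{-1}).
\]
So $\ip{\Sigma^{-1}U-q}g=\varphi-\varphi_1+O(t^{-1})\le O(t^{-1})$. This proves (H4).

Finally, $U-\Sigma q-(z-\varphi\psi)\to0$ in $\cX$. Also $z-\varphi\psi\to0$ in $L^2$, and $\Sigma q'-q'$ is localized. Since $\ip g{q'}=0$,
\[
m=\lim_{t\to\infty}\ip{z-\varphi\psi}{q'}=\int_\RR\ip n{q'}\,dt-\beta\varphi_1=-\frac p4+O(p^{3/2}).
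\]
Together with $\beta=\frac12+O(\eta)$, this proves (H5) and the formula for $B$.
\end{proof}

\section{Concluding remarks}\label{conclusion}
The tangency determines where depinning begins, but the speed is not governed by the fold alone. On the line, it is set by the diffusive relaxation that follows each nucleation. The square-root law is recovered formally by dropping this term, and Proposition \ref{return} shows that the term dominates whenever $\beta m\ne0$.

The two time scales $\delta^{-1/2}$ and $\delta^{-2/3}$ differ only by a factor $\delta^{-1/6}$, and $B$ may be small. We therefore expect computations at moderate $\delta$ to show an exponent close to $1/2$, as in \cite{Ll}. We expect the same for patches of rolls that are short compared with $\sqrt{DT}$, where the phase relaxes exponentially. We have not analysed these crossovers.

Two questions remain. We have not proved that the fronts of Theorem \ref{main} are unique or stable. We have also not verified (H1)--(H5) for a specific Swift--Hohenberg nonlinearity. These hypotheses concern a single parameter value and a single connecting orbit, and methods like those of \cite{BDL} may be able to check them.

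\end{document}
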